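\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Lf}{\varprojlim f}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the splitting sequence theorem]
{A short proof of the characterization of maps whose inverse limit is an arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenwood and \v Stimac showed that a continuous surjection of $[0,1]$ has an arc as its
inverse limit exactly when it admits no splitting sequence. We give a short proof, based on the
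intermediate value theorem, that makes no use of the dynamics of the map.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the theorem of Greenwood and \v Stimac \cite{GS} that
determines which interval maps have an arc as their inverse limit. Such inverse limits occur as
attractors of planar homeomorphisms \cite{BM1}, and the problem has been approached through the
periodic points of the map. Our proof does not need them.

The problem was posed in 1968 by Rogers \cite{R}, who had found that even a nowhere strictly
monotone map can produce an arc. In 1995 Block and Schumann \cite{BS} settled the unimodal case
in terms of points of periods one and two. Maps of type N were treated in 2004 by Mo, Shi, Zeng
and Mai (see the account in \cite[Section 1]{GS}), and all piecewise monotone maps in 2020 by
Anu\v si\'c and \v Cin\v c \cite[Appendix B]{AC}.

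Also in 2020, Greenwood and \v Stimac introduced splitting sequences and showed that, for an
arbitrary continuous surjection $f$, they are the only obstruction \cite[Theorem 31]{GS}.
(Our references are to the arXiv version.) Assuming that there is no splitting sequence, they
restrict the periods of $f$ and the positions of its $2$-cycles, pass to $f^2$, and locate two
endpoints with a criterion of Barge and Martin \cite{BM2}. They then treat maps with two fixed
points, and reduce the general case to that one by sorting fixed points into four types.

We replace this analysis by a single lemma. Fix a point $\bp$ of the inverse limit, and call two
other points equivalent if their $n$th coordinates are eventually on the same side of $p_n$. When
there is no splitting sequence, the equivalence classes are open (Lemma \ref{lem-open}). It
follows at once that among any three points there is a separating point, so the inverse limit is
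an arc (Lemma \ref{lem-arc}).

For the converse, \cite[Lemma 30]{GS} produces subcontinua converging to the continuum determined
by a splitting sequence. Arcs also contain convergent sequences of subcontinua, so a further
argument is needed there. We show directly that this continuum has empty interior
(Lemma \ref{lem-interior}), which is impossible in an arc.

We use the definitions of \cite{GS} but none of its results. The idea of detecting separating
points by pulling back intervals appears in its treatment of maps with two fixed points
\cite[Lemma 25]{GS}. Comparing points by the order of their late coordinates is the idea behind
the ultrafilter orders of Marciszewski, \'Scis{\l}owska and Vejnar \cite{MSV}, who attribute
those orders to J.~R\'o\.zycki.

Section \ref{sec-prelim} fixes notation and recalls the standard facts we need. Section
\ref{sec-split} contains the definitions and the two lemmas on splitting sequences, and Section
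\ref{sec-arcs} deduces the theorem (Theorem \ref{thm-main}).

\section{Preliminaries}\label{sec-prelim}

By a \emph{continuum} we mean a compact, connected, nonempty metric space, and by an \emph{arc} a
space homeomorphic to $[0,1]$. A point of a continuum is \emph{separating} if its complement is
disconnected. We need the following classical theorem, whose second part is taken as the
definition of an arc in \cite{GS}.

\begin{theorem}[{\cite[Theorems 6.6 and 6.17]{N}}]\label{thm-classical}
A nondegenerate continuum has at least two nonseparating points. It is an arc if and only if it
has exactly two.
\end{theorem}

Throughout, $\N=\{0,1,2,\ldots\}$ and $f:[0,1]\to[0,1]$ is a continuous surjection. Its
\emph{inverse limit} is
\[
\Lf=\{\bx=(x_0,x_1,\ldots)\in[0,1]^{\N} : f(x_{n+1})=x_n \text{ for all } n\in\N\},
\]
with the product topology, and $\pi_n(\bx)=x_n$. Each coordinate determines the earlier ones.
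Hence two distinct points differ in all but finitely many coordinates, and the sets
$\pi_m^{-1}(V)$, with $m\in\N$ and $V$ open in $[0,1]$, form a base.

If $T_n\subseteq[0,1]$ are closed intervals, possibly degenerate, with $f(T_{n+1})=T_n$ for all
$n$, then $\{\bx\in\Lf : x_n\in T_n \text{ for all } n\}$ is an inverse limit of continua, and so
a continuum \cite[Theorem 2.4]{N}. It projects onto every $T_n$, because each point of $T_n$ has a
preimage in $T_{n+1}$. In particular, $\Lf$ is a nondegenerate continuum and every $\pi_n$ maps it
onto $[0,1]$.

We say that a point or a set lies \emph{between} $a$ and $b$ if it lies in the open interval with
endpoints $a$ and $b$, taken in either order. The next lemma is the usual covering lemma for
intervals; see \cite[Lemma 0]{LY}.

\begin{lemma}\label{lem-cover}
If a nondegenerate closed interval $T$ lies between $f(a)$ and $f(b)$, then some nondegenerate
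closed interval $S$ with $f(S)=T$ lies between $a$ and $b$.
\end{lemma}

\begin{proof}
Let $T=[c,d]$. By the intermediate value theorem and compactness, there are $s$ and $t$ between
$a$ and $b$ with $f(s)=c$, $f(t)=d$ and $|s-t|$ minimal. Let $S$ be the closed interval with
endpoints $s$ and $t$. Then $f(S)\supseteq T$, and a value of $f$ on $S$ below $c$ or above $d$
would give a closer pair.
\end{proof}

\section{Splitting sequences}\label{sec-split}

We recall the two notions introduced in \cite[Definitions 4 and 7]{GS}, and then prove one lemma
for each direction of the theorem.

\begin{definition}
A sequence $\sigma=\langle T_n:n\in\N\rangle$ of closed intervals $T_n\subsetneq[0,1]$ is
\emph{tight} if $f(T_{n+1})=T_n$ for all $n$ and only finitely many $T_n$ are degenerate. It
determines the nondegenerate continuum
\[
L(\sigma)=\{\bx\in\Lf : x_n\in T_n \text{ for all } n\}.
\]
\end{definition}

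\begin{definition}
A tight sequence $\langle T_n=[l_n,r_n]:n\in\N\rangle$ is a \emph{splitting sequence} if for
infinitely many $n$ there is a nondegenerate closed interval $S_n\subseteq[0,1]$ with
\begin{equation}\label{eq-split}
f(S_n)=f(T_n)\quad\text{and}\quad S_n\cap T_n\subseteq\{l_n,r_n\}.
\end{equation}
When such a sequence exists, we say that $f$ \emph{admits} it.
\end{definition}

\begin{example}
For $f(x)=1-|2x-1|$, the intervals $T_n=[0,2^{-n-1}]$ form a splitting sequence, with
$S_n=[1-2^{-n-1},1]$.
\end{example}

Given $\bp\in\Lf$ and $\bu,\bv\in\Lf\setminus\{\bp\}$, write $\bu\sim_{\bp}\bv$ if
\[
(u_n-p_n)(v_n-p_n)>0\quad\text{for all but finitely many } n.
\]
This is an equivalence relation on $\Lf\setminus\{\bp\}$.

\begin{lemma}\label{lem-open}
If $f$ admits no splitting sequence, then for every $\bp\in\Lf$ the classes of $\sim_{\bp}$ are
open.
\end{lemma}

\begin{proof}
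Let $\bx\ne\bp$ and fix $k$ with $x_k\ne p_k$. Choose a nondegenerate closed interval $T_k$
between $x_k$ and $p_k$, so short that none of the intervals $T_j=f^{k-j}(T_k)$, $j<k$, is all of
$[0,1]$. For $n\ge k$, Lemma \ref{lem-cover} gives recursively a nondegenerate closed interval
$T_{n+1}$ between $x_{n+1}$ and $p_{n+1}$ with $f(T_{n+1})=T_n$.

The sequence $\langle T_n:n\in\N\rangle$ is tight. As it is not a splitting sequence, there is
$m\ge k$ such that
\begin{equation}\label{eq-meet}
\text{for $n\ge m$, every closed interval $S$ with $f(S)=T_n$ meets $T_{n+1}$.}
\end{equation}
The set
\[
U=\{\bu\in\Lf : T_m \text{ lies between } u_m \text{ and } p_m\}
\]
is open, contains $\bx$, and does not contain $\bp$. Let $\bu\in U$. We claim that $T_n$ lies
between $u_n$ and $p_n$ for every $n\ge m$.

Suppose this holds for some $n\ge m$. By Lemma \ref{lem-cover} there is a closed interval $S$
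between $u_{n+1}$ and $p_{n+1}$ with $f(S)=T_n$. By \eqref{eq-meet}, the interval $T_{n+1}$ meets
$S$. It contains neither $u_{n+1}$ nor $p_{n+1}$, since its image $T_n$ contains neither $u_n$ nor
$p_n$. So $T_{n+1}$ lies between $u_{n+1}$ and $p_{n+1}$, and the claim follows by induction.

Thus for $n\ge m$, both $u_n$ and $x_n$ are on the same side of $p_n$ as $T_n$. Hence $U$ is
contained in the class of $\bx$.
\end{proof}

\begin{lemma}\label{lem-interior}
If $\sigma$ is a splitting sequence, then $L(\sigma)$ has empty interior in $\Lf$.
\end{lemma}

\begin{proof}
Let $\sigma=\langle T_n=[l_n,r_n]:n\in\N\rangle$, and suppose that
$\pi_m^{-1}(V)\subseteq L(\sigma)$ for some $m$ and some nonempty open $V\subseteq[0,1]$. Since
$\pi_m$ is onto, $V\subseteq T_m$. Take $n>m$ and $S_n$ satisfying \eqref{eq-split}. Then
\[
f^{n-m}(S_n)=f^{n-m}(T_n)=T_m\supseteq V.
\]
As $V$ is infinite, some $s\in S_n\setminus\{l_n,r_n\}$ has $f^{n-m}(s)\in V$. Choose
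$\bx\in\Lf$ with $x_n=s$. Then $x_m\in V$, so $\bx\in L(\sigma)$ and $s\in T_n$. This contradicts
\eqref{eq-split}.
\end{proof}

\section{Arcs}\label{sec-arcs}

\begin{lemma}\label{lem-arc}
If $f$ admits no splitting sequence, then $\Lf$ is an arc.
\end{lemma}

\begin{proof}
Take any three distinct points of $\Lf$. Their $n$th coordinates are distinct for all large $n$,
so we can name them $\bx,\bp,\by$ in such a way that $p_n$ lies between $x_n$ and $y_n$ for
infinitely many $n$. Then $\bx\not\sim_{\bp}\by$. By Lemma \ref{lem-open}, the classes of
$\sim_{\bp}$ partition $\Lf\setminus\{\bp\}$ into at least two nonempty open sets, so $\bp$ is a
separating point. Hence $\Lf$ has at most two nonseparating points, and it is an arc by Theorem
\ref{thm-classical}.
\end{proof}

\begin{theorem}[Greenwood and \v Stimac]\label{thm-main}
The inverse limit of a continuous surjection $f:[0,1]\to[0,1]$ is an arc if and only if $f$
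admits no splitting sequence.
\end{theorem}

\begin{proof}
One direction is Lemma \ref{lem-arc}. The other follows from Lemma \ref{lem-interior}, since every
nondegenerate subcontinuum of an arc has nonempty interior.
\end{proof}

\begin{remark}
We never used the fact that the bonding maps are equal. Let $f_1,f_2,\ldots$ be continuous
surjections of $[0,1]$, and define tight and splitting sequences by the conditions
$f_{n+1}(T_{n+1})=T_n$ and $f_n(S_n)=f_n(T_n)$. The proofs above apply unchanged once the map
$f^{n-m}$ from the $n$th coordinate to the $m$th is read as $f_{m+1}\circ\cdots\circ f_n$. So
Theorem \ref{thm-main} holds for sequences of maps. A version for sequences is attributed to
Greenwood and \v Stimac in the conference abstract \cite{G}; we have seen only that statement.
\end{remark}

\end{document}
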